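# A maximum principle for Tyler's weights: a short proof of the Romanov–Kur–Nadler concentration theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romanov, Kur and Nadler proved that the weights of Tyler's and Maronna's M-estimators, and of their regularized versions, concentrate around a constant when the dimension is proportional to the sample size. We give a short proof of all four theorems. The hardest case is Tyler's estimator. There, expanding two squares yields a maximum principle for the weights and for their reciprocals, which replaces the earlier perturbation analysis. The proof also improves the tail bound for Tyler's weights. In the sub-Gaussian case it replaces $Cn^2e^{-c\min(n\varepsilon^2,\sqrt n)}$ by $Cne^{-cn\varepsilon^2}$, whose exponent has the optimal order.

## 1. Introduction

### 1.1 Setting

The setting is that of [RKN]. Let $y_1,\dots,y_n$ be independent copies of a random vector $Y\in\mathbb R^p$ with $\mathbb EY=0$ and $\mathbb EYY^\top=I$. For $\Sigma\succ0$ put
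$$x_i=\Sigma^{1/2}y_i,\qquad S=\frac1n\sum_i x_ix_i^\top,\qquad \gamma=\frac pn,\qquad \tau_p=\frac{\operatorname{tr}\Sigma}{p}.$$
We assume one of the following.

* **(SG)** The coordinates of $Y$ are independent. Each has a density bounded by $C_0$ and satisfies $\mathbb P(|Y_j|\ge t)\le 2e^{-(t/2K)^2}$.
* **(CCP)** Every convex 1-Lipschitz $f$ satisfies $\mathbb P(|f(Y)-\mathbb Ef(Y)|\ge t)\le2e^{-(t/2K)^2}$. Also $\mathbb P(|v^\top Y-a|\le t)\le C_0t$ for all unit vectors $v$, all $a\in\mathbb R$ and all $t>0$.
* **(LC)** $Y$ has a log-concave density.

Let $\Psi_p\in(0,1]$ be the Cheeger constant of isotropic log-concave laws on $\mathbb R^p$, up to a universal factor. As in [RKN], we use it only through the following inequality, valid under (LC) with universal $c,C$:
$$\mathbb P(|f(Y)-\mathbb Ef(Y)|\ge t)\le Ce^{-c\Psi_pt}\qquad\text{for every 1-Lipschitz } f. \tag{1}$$
Define the rate
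$$r(\varepsilon)=\begin{cases}n\varepsilon^2&\text{under (SG) or (CCP)},\\ \Psi_p\sqrt n\,\varepsilon&\text{under (LC)}.\end{cases}$$

Each of the four estimators is a positive definite solution of
$$\hat\Sigma=\frac1{1+\alpha}\Big(\frac1n\sum_i w_ix_ix_i^\top+\alpha I\Big),\qquad w_i=u(d_i),\qquad d_i=\frac1p x_i^\top\hat\Sigma^{-1}x_i, \tag{2}$$
where $\alpha\ge0$. Write $\phi(s)=su(s)$. *Tyler's function* is $u(s)=1/s$. A *Maronna function* is a continuous non-increasing $u:[0,\infty)\to(0,\infty)$ for which $\phi$ is non-decreasing and bounded.

When $\alpha>0$, put $S_{-i}=S-x_ix_i^\top/n$ and
$$Q(s)=\frac1p\,\mathbb E\operatorname{tr}\Sigma\big(\phi(s)S_{-n}+\alpha sI\big)^{-1},\qquad G(s)=\gamma\phi(s)+\frac1{Q(s)}.$$
The "master equation" $F(d^*)=1$ of [RKN, §5.3] is $G(d^*)=1+\alpha$, because their $F$ equals $(1+\alpha)/G$.

### 1.2 The theorem

**Theorem.** *Consider one of the following four cases.*

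1. **Tyler.** *$\gamma<1$, $\alpha=0$, $u(s)=1/s$, and (2) is supplemented by $\operatorname{tr}\hat\Sigma=p$.*
2. **Maronna.** *$\gamma<1$, $\alpha=0$, and $u$ is a Maronna function. There is a point $d^*$ with $\phi(d^*)=1$, near which $\phi$ is invertible with Lipschitz inverse.*
3. **Regularized Maronna.** *$\alpha>0$, $u$ is a Maronna function, $\|\Sigma\|\le\sigma$ and $\tau_p\ge\tau>0$.*
4. **Regularized Tyler.** *$\alpha>\max(0,\gamma-1)$, $u(s)=1/s$, $\|\Sigma\|\le\sigma$ and $\operatorname{tr}\Sigma^{-1}\le\tau'p$.*

*In cases 3 and 4, the equation $G(d^*)=1+\alpha$ has a unique solution, and it lies between two positive constants.*

*In all cases there are constants $c,C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. With probability at least $1-Cne^{-c\,r(\varepsilon)}$, the estimator exists, is unique, and satisfies*
$$\max_i|\tau_pw_i-1|\le\varepsilon\quad\text{(case 1)},\qquad\qquad \max_i|w_i-u(d^*)|\le\varepsilon\quad\text{(cases 2–4)}.$$

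Throughout, constants depend only on those of $\gamma,K,C_0,u,\alpha,\sigma,\tau,\tau'$ that occur in the case at hand.

### 1.3 Previous results

Couillet, Pascal and Silverstein [CPS] proved that Maronna's weights converge when the entries are independent. Zhang, Cheng and Singer [ZCS] stated case 1 for Gaussian data, with the bound $Cne^{-cn\varepsilon^2}$. Goes, Lerman and Nadler [GLN] treated case 4 for elliptical data.

The best previous results in the present generality are Theorems 1–4 of Romanov, Kur and Nadler [RKN]. In cases 2–4 their failure probability is $Cn^2e^{-cr(\varepsilon)}$. In case 1 they found an error in [ZCS], repaired the argument, and obtained
$$Cn^2e^{-c\min(n\varepsilon^2,\;n^{1/2})}\ \ \text{under (SG) or (CCP)},\qquad Cn^2e^{-c\Psi_p\min(\sqrt n\varepsilon,\;n^{1/4})}\ \ \text{under (LC)}.$$
I know of no other proof of these theorems. The operator-scaling analyses of Franks and Moitra [FM] and of Lau and Ramachandran [LR] address a different question: the distance from Tyler's estimator to the population shape matrix, for elliptical data.

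### 1.4 What is new

The proof of case 1 in [RKN] writes the weights as the critical point of a penalized functional and applies a quantitative inverse function theorem in $\ell_\infty$. This requires a Lipschitz estimate for the Hessian and a Neumann series for its inverse. The series is controlled by decoupling the sample into blocks of size about $\sqrt n$, which causes the caps $n^{1/2}$ and $n^{1/4}$ above. The leverage scores are analysed through a perturbed Marchenko–Pastur equation.

Our proof uses none of these steps.

* A deterministic, global inequality (Proposition 1) bounds the oscillation of Tyler's weights by that of the leverage scores. This is the main new idea.
* Its hypothesis follows from the same small-ball estimate that bounds the least eigenvalue (Lemma 2).
* The leverage scores are nearly equal and sum to $p$, so no limiting law has to be computed (Lemma 3).

This removes both caps and establishes the bound originally stated in [ZCS].

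For cases 2–4 we keep the monotone comparison of [CPS, RKN] and reprove it in Lemma 4. In the regularized cases we locate $d^*$ using only the Cauchy–Schwarz and Jensen inequalities. In all four cases the prefactor improves from $n^2$ to $n$. No result of [RKN] or [ZCS] is used.

The recent proof of the Kannan–Lovász–Simonovits conjecture [SZ, BKL] allows $\Psi_p$ to be taken constant. Our argument does not depend on it.

## 2. Conventions and standard facts

"With high probability" (w.h.p.) means outside an event of probability at most $Cne^{-cr(\varepsilon)}$. After rescaling $\varepsilon$, it suffices to prove the theorem with error $O(\varepsilon)$ in place of $\varepsilon$.

We may assume $\varepsilon^2\min(n,p)\ge1$, since otherwise $r(\varepsilon)$ is bounded and the probability estimate is trivial for large $C$. Then $1/n\le\varepsilon$ and $r(\varepsilon)\le n\varepsilon^2$. Moreover $n\ge\varepsilon_0^{-2}$, so $n$ is as large as we wish.

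The distribution of $Y$ enters only through three standard facts.

**(F1) Small balls.** There is a constant $D\ge1$ such that $\mathbb P(|v^\top Y|\le t)\le Dt$ for all unit $v$ and all $t>0$.

This is assumed in (CCP). It is [RV15, Theorem 1.2] under (SG), and [LV, Lemma 5.5] under (LC). It implies that, almost surely, any $p$ or fewer of the samples are linearly independent.

**(F2) Sample covariance.** Let $E\subseteq\mathbb R^p$ be a fixed subspace of dimension $m\le n$. Then
$$\sup_{v\in E,\ |v|=1}\Big|\frac1n\sum_j(v^\top y_j)^2-1\Big|\le C\sqrt{m/n},$$
except with probability $2e^{-cm}$ under (SG) or (CCP), and $2e^{-c\sqrt m}$ under (LC).

This is [V, Theorem 5.39], respectively [ALPT, Theorem 1 and Example 2], applied to the projection of $Y$ onto $E$. That projection is isotropic and is sub-Gaussian, respectively log-concave.

**(F3) Quadratic forms.** For fixed $N\succeq0$ and $0<\varepsilon\le1$,
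$$\mathbb P\big(|Y^\top NY-\operatorname{tr}N|>\varepsilon p\|N\|\big)\le Ce^{-cr(\varepsilon)}.$$

Under (SG) and (CCP) this is the Hanson–Wright inequality, in the forms of [RV13] and [A] respectively. Under (LC), take $\|N\|=1$ and $f=|N^{1/2}Y|$. By (1),
$$0\le\sqrt{\operatorname{tr}N}-\mathbb Ef\le(\operatorname{Var}f)^{1/2}\le C/\Psi_p,$$
and therefore $\mathbb P(|f-\sqrt{\operatorname{tr}N}|>t)\le Ce^{-c\Psi_pt}$. Take $t=\varepsilon\sqrt p/3$ and use $\operatorname{tr}N\le p$.

We also use two consequences of the Sherman–Morrison formula. For $B\succ0$ and $q=v^\top B^{-1}v$,
$$v^\top(B+vv^\top)^{-1}v=\frac q{1+q},\qquad 0\le\operatorname{tr}\big(B^{-1}-(B+vv^\top)^{-1}\big)\le\|B^{-1}\|. \tag{3}$$
The second holds because the difference has rank at most one and lies between $0$ and $B^{-1}$.

Finally, as in [RKN], we use the classical theorem of Kent and Tyler [KT]: if $n>p$ and any $p$ samples are linearly independent, then Tyler's estimator exists and is unique.

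## 3. Tyler's estimator

In this section $\gamma<1$. Put
$$A=\sum_jy_jy_j^\top,\qquad P_{ij}=y_i^\top A^{-1}y_j,\qquad \ell_i=P_{ii}.$$
The matrix $P$ is an orthogonal projection of rank $p$. Hence the *leverage scores* $\ell_i$ satisfy $\sum_jP_{ij}^2=\ell_i$, and their average is $\gamma$.

For Tyler's estimator the factors $\Sigma^{1/2}$ cancel in the formula for $d_i$, so (2) gives
$$w_i\,y_i^\top B^{-1}y_i=\gamma\quad\text{for all }i,\qquad\text{where } B=\sum_jw_jy_jy_j^\top. \tag{4}$$

### 3.1 The maximum principle

**Proposition 1.** *Let $y_1,\dots,y_n$ span $\mathbb R^p$, and let $w_1,\dots,w_n>0$ satisfy (4). Let $1\le k\le n/2$ and $\kappa>0$. Suppose that $\sum_{j\in J}P_{ij}^2\ge\kappa$ whenever $|J|=k$ and $i\notin J$. Then*
$$1-\frac{\min_iw_i}{\max_iw_i}\le\frac{\max_i\ell_i-\min_i\ell_i}{\kappa}.$$

*Proof.* Put $R_{ij}=y_i^\top B^{-1}y_j$. The definitions of $A$ and $B$, together with (4), give
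$$\sum_jw_jP_{ij}R_{ij}=\ell_i,\qquad \sum_jP_{ij}R_{ij}=\sum_jw_jR_{ij}^2=R_{ii}=\frac\gamma{w_i}.$$
Now expand two squares:
$$0\le\sum_j\frac{w_j}{w_i}\,(P_{ij}-w_iR_{ij})^2=\sum_jP_{ij}^2\frac{w_j}{w_i}-2\ell_i+\gamma,$$
$$0\le\sum_j\frac{w_i}{w_j}\,(P_{ij}-w_jR_{ij})^2=\sum_jP_{ij}^2\frac{w_i}{w_j}-\gamma.$$
Since $\sum_jP_{ij}^2=\ell_i$, these say
$$\sum_jP_{ij}^2\Big(1-\frac{w_j}{w_i}\Big)\le\gamma-\ell_i,\qquad\quad \sum_jP_{ij}^2\Big(1-\frac{w_i}{w_j}\Big)\le\ell_i-\gamma. \tag{5}$$

Relabel so that $w_1\le\dots\le w_n$. Use the first inequality at $i=n$ and the second at $i=1$. All summands are then nonnegative. Keeping only $j\le k$ in the first sum, and only $k<j\le2k$ in the second, gives
$$\kappa\Big(1-\frac{w_k}{w_n}\Big)\le\gamma-\ell_n,\qquad \kappa\Big(1-\frac{w_1}{w_k}\Big)\le\ell_1-\gamma.$$
Add these and use $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$. ∎

In words, (5) says that both $w$ and $1/w$ are almost subharmonic on the graph with edge weights $P_{ij}^2$. The first property controls the largest weight, and the second controls the smallest.

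### 3.2 The rows of $P$ are spread out

Take $k=\lfloor(n-p)/2\rfloor$. Since $n$ is large, $(1-\gamma)n/3\le k\le n/2$. For $J\subseteq\{1,\dots,n\}$ write $A_J=\sum_{j\notin J}y_jy_j^\top$.

**Lemma 2.** *There is a constant $c_1>0$ such that, w.h.p., every $J$ with $|J|=k$ satisfies*

*(a) $A_J\succeq c_1nI$;*

*(b) $\sum_{j\in J}P_{ij}^2\ge c_1\ell_i$ for all $i\notin J$.*

Part (a) is the standard net argument for tall matrices, which [RKN] also use. Part (b) is a "no-gaps" property in the sense of [RV16].

*Proof.* For a unit vector $v$ and $t>0$, (F1) gives
$$\mathbb Ee^{-(v^\top Y)^2/t^2}=\int_0^\infty\mathbb P(|v^\top Y|\le ts)\,2se^{-s^2}\,ds\le Dt.$$
By independence and Markov's inequality, for each fixed $v\ne0$ and each index set $T$,
$$\mathbb P\Big(\sum_{j\in T}(v^\top y_j)^2\le t^2n|v|^2\Big)\le e^n(Dt)^{|T|}. \tag{6}$$

By (F2) with $m=p$, there is a constant $L\ge1$ such that $\|A\|\le L^2n$ w.h.p. Let $t\le1/D$, and let $\mathcal N$ be a $t/(2L)$-net of the unit sphere with $|\mathcal N|\le(6L/t)^p$. Let $Z_J$ be the matrix with rows $y_j^\top$, $j\in J$. Consider the following two properties, each required for all $J$ with $|J|=k$:

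* (i) $v^\top A_Jv\ge t^2n$ for all $v\in\mathcal N$;
* (ii) $|Z_JA_J^{-1}y_i|^2\ge t^2n\,|A_J^{-1}y_i|^2$ for all $i\notin J$.

For (i), apply (6) with $T=J^c$, which has at least $p+k$ elements. For (ii), apply (6) with $T=J$, conditionally on the samples outside $J$. These samples determine the vector $A_J^{-1}y_i$. There are at most $2^n$ sets $J$, so the probability that (i) or (ii) fails is at most
$$(2e)^n\big[(6LD)^p+n\big](Dt)^k.$$
Since $k\ge(1-\gamma)n/3$, we can fix a constant $t>0$ that makes this at most $e^{-n}$.

Assume now (i), (ii) and $\|A\|\le L^2n$. Approximating a unit vector $v$ by a point of $\mathcal N$ gives
$$|A_J^{1/2}v|\ge t\sqrt n-L\sqrt n\cdot\frac t{2L}=\frac{t\sqrt n}2.$$
This proves (a).

For (b), the relation $A=A_J+Z_J^\top Z_J$ gives
$$Z_JA_J^{-1}y_i=\big(I+Z_JA_J^{-1}Z_J^\top\big)\,Z_JA^{-1}y_i.$$
The matrix in parentheses has norm at most $1+4L^2/t^2$, and $Z_JA^{-1}y_i=(P_{ij})_{j\in J}$. By (ii) and $A_J\preceq A\preceq L^2nI$,
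$$\Big(1+\frac{4L^2}{t^2}\Big)^2\sum_{j\in J}P_{ij}^2\ \ge\ t^2n\,|A_J^{-1}y_i|^2\ \ge\ \frac{t^2}{L^2}\,y_i^\top A_J^{-1}y_i\ \ge\ \frac{t^2}{L^2}\,\ell_i.\qquad∎$$

### 3.3 The leverage scores

**Lemma 3.** *W.h.p., $\max_i|\ell_i-\gamma|=O(\varepsilon)$.*

*Proof.* Write $A_i=A_{\{i\}}$ and $q_i=y_i^\top A_i^{-1}y_i$. Since $A_i\succeq A_J$ when $i\in J$, Lemma 2(a) gives $\|A_i^{-1}\|\le1/(c_1n)$ for all $i$, w.h.p. Apply (F3) conditionally on $A_i$, and then use (3). W.h.p., for all $i$,
$$|q_i-\operatorname{tr}A^{-1}|\le|q_i-\operatorname{tr}A_i^{-1}|+|\operatorname{tr}A_i^{-1}-\operatorname{tr}A^{-1}|\le(\varepsilon p+1)\|A_i^{-1}\|=O(\varepsilon).$$
By (3), $\ell_i=q_i/(1+q_i)$, which is a 1-Lipschitz function of $q_i\ge0$. So all the $\ell_i$ lie in one interval of length $O(\varepsilon)$. That interval contains their average $\gamma$. ∎

### 3.4 Proof of case 1

The estimator exists and is unique almost surely, by (F1) and [KT]. By Lemmas 2(b) and 3, Proposition 1 applies w.h.p. with $\kappa=c_1\gamma/2$. Writing $\bar w=\max_iw_i$, it gives $w_i=(1+O(\varepsilon))\bar w$ for all $i$. The normalization of the trace then gives
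$$p=\operatorname{tr}\hat\Sigma=\frac1n\sum_iw_i|x_i|^2=(1+O(\varepsilon))\,\bar w\operatorname{tr}S. \tag{7}$$

Let $v_1,\dots,v_p$ be orthonormal eigenvectors of $\Sigma$, with eigenvalues $\lambda_1,\dots,\lambda_p$. For each $j$, apply (F2) to a fixed subspace of dimension $\lceil\varepsilon^2p\rceil$ containing $v_j$. W.h.p., $v_j^\top Av_j/n=1+O(\varepsilon)$ for all $j$. Hence
$$\operatorname{tr}S=\sum_j\lambda_j\,\frac{v_j^\top Av_j}n=(1+O(\varepsilon))\,p\tau_p.$$
With (7), this gives $\tau_pw_i=1+O(\varepsilon)$ for all $i$. ∎

**Remark (the exponent $n\varepsilon^2$ is optimal).** Let $Y$ be standard Gaussian and $\Sigma=I$. Tyler's estimator depends only on the directions of the samples. So $w_1=\theta/|y_1|^2$, where $\theta$ is independent of $|y_1|^2\sim\chi_p^2$. Given $\theta$, and for $\varepsilon\le1/3$, the event $|w_1-1|\le\varepsilon$ confines $|y_1|^2$ to an interval whose endpoints have ratio at most $1+3\varepsilon$. It therefore fails with probability at least
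$$\min\big\{\mathbb P(\chi^2_p<p),\ \mathbb P(\chi_p^2>(1+3\varepsilon)p)\big\}\ge ce^{-Cp\varepsilon^2}.$$

## 4. The other three estimators

### 4.1 Comparison with constant weights

Almost surely all $x_i\neq0$, and $S\succ0$ if $\gamma<1$. For $s>0$ put
$$H(s)=\phi(s)S+\alpha sI,\qquad g_i(s)=\frac p{x_i^\top H(s)^{-1}x_i}.$$
Each $g_i$ is non-decreasing.

**Lemma 4.** *Suppose that $0<a<b$ and $g_i(a)<1+\alpha<g_i(b)$ for all $i$. If $\alpha=0$, suppose also that $\phi$ is strictly increasing on $[a,b]$. Then (2) has exactly one solution, and it satisfies $a<d_i<b$ for all $i$.*

*Proof.* For $d\in(0,\infty)^n$ put
$$M(d)=\frac1n\sum_ju(d_j)x_jx_j^\top+\alpha I,\qquad h_i(d)=\frac{1+\alpha}p\,x_i^\top M(d)^{-1}x_i.$$
Solutions of (2) correspond to fixed points of $h$. The map $h$ is continuous and order preserving, and $h_i(s\mathbf 1)=(1+\alpha)s/g_i(s)$. So $h$ maps $[a,b]^n$ into itself, and Brouwer's theorem gives a fixed point.

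Let $d$ be any fixed point, and let $d_i$ be its largest coordinate. Then $d_i\le h_i(d_i\mathbf 1)$. Thus $g_i(d_i)\le1+\alpha$, which forces $d_i<b$. In the same way, the smallest coordinate exceeds $a$.

Suppose $d\ne d'$ are fixed points. Exchanging them if necessary, we have $\lambda=\max_jd_j/d_j'>1$. Then
$$\lambda u(d_j)\ge\lambda u(\lambda d_j')=\frac{\phi(\lambda d_j')}{d_j'}\ge u(d_j'),$$
and the last inequality is strict when $\alpha=0$. Whether $\alpha=0$ or $\alpha>0$, we get $\lambda M(d)\succ M(d')$. Hence $d_i<\lambda d_i'$ for all $i$, contradicting the definition of $\lambda$. ∎

The monotonicity of $u$ and $\phi$ gives $1\le u(s)/u(s')\le s'/s$ for $s\le s'$. So if $d^*$ is bounded below by a positive constant, then $d_i=d^*+O(\varepsilon)$ implies $w_i=u(d^*)+O(\varepsilon)$. It remains to locate $d^*$, and to verify the hypothesis of Lemma 4, w.h.p., with $a,b=d^*+O(\varepsilon)$.

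### 4.2 Proof of case 2

Here $g_i(s)=\gamma\phi(s)/\ell_i$. By Lemma 3, w.h.p. $|\ell_i/\gamma-1|<C\varepsilon$ for all $i$. Take $a=\phi^{-1}(1-C\varepsilon)$ and $b=\phi^{-1}(1+C\varepsilon)$. ∎

### 4.3 Proof of cases 3 and 4

Put $H_i(s)=\phi(s)S_{-i}+\alpha sI$ and $Q_i(s)=x_i^\top H_i(s)^{-1}x_i/p$. Then $\mathbb EQ_i=Q$, and (3) gives
$$g_i(s)=\gamma\phi(s)+\frac1{Q_i(s)}. \tag{8}$$

**Step 1: locating $d^*$.** The function $G$ is continuous and strictly increasing. Also $G(s)\ge\alpha s/\sigma$, because $Q(s)\le\sigma/(\alpha s)$. We show that $G(s)\ge1+\alpha$ forces $s\ge\underline d$, for a constant $\underline d>0$. It follows that $d^*$ exists, is unique, and lies in $[\underline d,\,(1+\alpha)\sigma/\alpha]$. In both cases we use the Cauchy–Schwarz inequality for the inner product $\mathbb E\operatorname{tr}(UV^\top)$.

*Case 3.* Since $\phi(s)\le u(0)s$,
$$(\operatorname{tr}\Sigma)^2\le\mathbb E\operatorname{tr}(\Sigma H_n^{-1})\cdot\mathbb E\operatorname{tr}(\Sigma H_n)\le pQ(s)\cdot(u(0)\sigma+\alpha)\,s\operatorname{tr}\Sigma.$$
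Hence $G(s)\le\big[\gamma u(0)+(u(0)\sigma+\alpha)/\tau\big]s$, which proves the claim.

*Case 4.* Here $H=S+\alpha sI$, and the identity $\operatorname{tr}(HH^{-1})=p$ reads
$$1=\frac1n\sum_i\frac1{g_i(s)}+\frac{\alpha s}p\operatorname{tr}H^{-1}. \tag{9}$$
By (8), $1/g_i=Q_i/(1+\gamma Q_i)$ is concave in $Q_i$. So $\mathbb E(1/g_i)\le1/G$ by Jensen's inequality. Since $H\succeq H_n\succeq\alpha sI$,
$$(\mathbb E\operatorname{tr}H^{-1})^2\le(\mathbb E\operatorname{tr}H_n^{-1})^2\le\mathbb E\operatorname{tr}(\Sigma H_n^{-1})\cdot\mathbb E\operatorname{tr}(\Sigma^{-1}H_n^{-1})\le pQ(s)\cdot\frac{p\tau'}{\alpha s}.$$
Taking expectations in (9) therefore gives
$$1\le\frac1{G(s)}+\sqrt{\alpha s\tau'Q(s)}.$$
If $G(s)\ge1+\alpha$, then $Q(s)\le1/(1+\alpha-\gamma)$, and the last display yields
$$s\ge\frac{\alpha(1+\alpha-\gamma)}{(1+\alpha)^2\,\tau'}.$$

**Step 2: concentration at the point $d^*$.** Let $N_i=\Sigma^{1/2}H_i(d^*)^{-1}\Sigma^{1/2}$. This matrix is independent of $y_i$, and $\|N_i\|\le\beta:=\sigma/(\alpha\underline d)$. By (F3), w.h.p. for all $i$,
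$$|Q_i(d^*)-\operatorname{tr}N_i/p|\le\beta\varepsilon,\qquad |x_i|^2\le2\sigma p.$$

By (3), deleting one sample from $S_{-i}$ increases $\operatorname{tr}N_i$ by an amount in $[0,\beta]$. So replacing one sample changes $\operatorname{tr}N_i$ by at most $\beta$. The bounded differences inequality gives
$$\mathbb P\big(|\operatorname{tr}N_i/p-Q(d^*)|>\beta\varepsilon\big)\le2e^{-2\gamma^2n\varepsilon^2}.$$
Thus, w.h.p., $Q_i(d^*)=Q(d^*)+O(\varepsilon)$ for all $i$. The master equation implies $Q(d^*)\ge1/(1+\alpha)$, so (8) gives
$$g_i(d^*)=1+\alpha+O(\varepsilon)\qquad\text{for all } i. \tag{10}$$

**Step 3: the slope of $g_i$.** By the Cauchy–Schwarz inequality,
$$g_i(s)=p\min\{v^\top H(s)v:\ v^\top x_i=1\}.$$
Every admissible $v$ has $|v|^2\ge|x_i|^{-2}\ge1/(2\sigma p)$. For $s'>s$ we have $H(s')-H(s)\succeq\alpha(s'-s)I$, and so
$$g_i(s')-g_i(s)\ge\frac\alpha{2\sigma}(s'-s).$$
Together with (10), this verifies the hypothesis of Lemma 4 for $a=d^*-C\varepsilon$ and $b=d^*+C\varepsilon$, where $C$ is a large constant. The theorem is proved. ∎

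## References

[A] R. Adamczak, *A note on the Hanson–Wright inequality for random vectors with dependencies*, Electron. Commun. Probab. 20 (2015).

[ALPT] R. Adamczak, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, *Sharp bounds on the rate of convergence of the empirical covariance matrix*, C. R. Math. 349 (2011); arXiv:1012.0294.

[BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.

[CPS] R. Couillet, F. Pascal, J. Silverstein, *Robust estimates of covariance matrices in the large dimensional regime*, IEEE Trans. Inform. Theory 60 (2014).

[FM] C. Franks, A. Moitra, *Rigorous guarantees for Tyler's M-estimator via quantum expansion*, COLT 2020; arXiv:2002.00071.

[GLN] J. Goes, G. Lerman, B. Nadler, *Robust sparse covariance estimation by thresholding Tyler's M-estimator*, Ann. Statist. 48 (2020); arXiv:1706.08020.

[KT] J. Kent, D. Tyler, *Maximum likelihood estimation for the wrapped Cauchy distribution*, J. Appl. Statist. 15 (1988).

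[LR] L. C. Lau, A. Ramachandran, *Optimal bounds for Tyler's M-estimator for elliptical distributions*, arXiv:2510.13751.

[LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).

[RKN] E. Romanov, G. Kur, B. Nadler, *Tyler's and Maronna's M-estimators: non-asymptotic concentration results*, J. Multivariate Anal. 196 (2023), 105184; arXiv:2206.10167.

[RV13] M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).

[RV15] M. Rudelson, R. Vershynin, *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. (2015).

[RV16] M. Rudelson, R. Vershynin, *No-gaps delocalization for general random matrices*, Geom. Funct. Anal. 26 (2016).

[SZ] Song and Zhang, *An O(1) bound for the KLS constant*, arXiv:2610.01447v2.

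[V] R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in Compressed Sensing, Cambridge University Press, 2012.

[ZCS] T. Zhang, X. Cheng, A. Singer, *Marčenko–Pastur law for Tyler's M-estimator*, J. Multivariate Anal. 149 (2016); arXiv:1401.3424.
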